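\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ssl}{sl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

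\title{Asymptotically good slice-rank-metric and strength-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strength and the slice rank define metrics on the space of homogeneous polynomials of degree $d$ in $n$ variables. Bik and Neri asked for explicit codes with large distance in these metrics, and observed that already for a single polynomial the known lower bounds stop at about $n/2$. In this paper we construct, over every field and for all $d\geq 6$ and $\delta<1$, explicit linear codes of positive rate in which every nonzero polynomial has slice rank greater than $\delta n$, even over the algebraic closure. Over finite fields and over $\Q$, we also construct explicit codes of positive rate and relative strength distance $\delta$ for all $d\geq2$ and $\delta<1/2$. Finally, over $\Q$, we give slice-rank-metric codes whose rate approaches the Singleton-like bound exponentially fast in $d$. For cubics, these are strength-metric codes of positive rate for all $\delta<2/3$.
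\end{abstract}

\maketitle

\section{Introduction}

A rank-metric code is a vector space of matrices that contains no nonzero matrix of small rank. The theory rests on the explicit constructions of Delsarte \cite{delsarte}, Gabidulin \cite{gabidulin} and Roth \cite{roth}. They give, for every $\delta<1$, spaces of $n\times n$ matrices of dimension proportional to $n^2$ and minimum rank at least $\delta n$. In the language of coding theory, these codes are \emph{asymptotically good}. Similar codes exist for symmetric matrices \cite{kuschmidt}, and therefore for quadratic forms.

Bik and Neri \cite{bikneri} proposed to replace quadratic forms by forms of degree $d>2$. They developed the theory for the essential rank, and they singled out two more demanding metrics for further study. The \emph{strength} of a form $f$ is the least $r$ such that
\[
f=g_1h_1+\ldots+g_rh_r
\]
with forms $g_i,h_i$ of degree less than $d$. The \emph{slice rank} is the least such $r$ when the $g_i$ are required to be linear. Thus the slice rank is the smallest codimension of a linear space on which $f$ vanishes. These invariants are central in the work of Schmidt on integer points \cite{wmschmidt} and in the proof of Stillman's conjecture by Ananyan and Hochster \cite{ah}. They also give lower bounds for algebraic branching programs \cite{ggil}.

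In \cite[Section 6]{bikneri}, Bik and Neri ask for high-dimensional codes with large distance in these metrics, and they point out that the problem is difficult already in dimension $1$. For fixed $d\geq3$, a general complex form in $n$ variables has strength and slice rank $n-o(n)$; see \cite{bbov}. For a given form, however, the standard lower bound is half the codimension of the singular locus, which is at most $n/2$. Gesmundo, Ghosal, Ikenmeyer and Lysikov \cite{ggil} went one step further by exhibiting forms of slice rank $n/2+1$. We know of no better explicit bound in the literature for fixed degree over an algebraically closed field. Recently, Chen and Zhao \cite{chenzhao} went far beyond the singular locus bound for the determinant, but its strength is at most the square root of its number of variables. For the related problem of explicit tensors of large border rank, see \cite{lm,lovitz}. Over fields that are not algebraically closed, single forms without large rational linear spaces are easier to find. Examples are definite real forms and the trace forms used for affine dispersers and extractors in \cite{bsk,devosgabizon}.
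\medskip

The aim of this paper is to construct asymptotically good codes for both metrics. Our main result concerns the slice rank. For every field, every $d\geq6$ and every $\delta<1$, we construct in time polynomial in $n$ a linear space $\C$ of forms of degree $d$ in $n$ variables such that
\[
\dim\C\geq R\binom{n+d-1}{d}\qquad\mbox{and}\qquad \ssl(f)>\delta n\ \mbox{ for all } f\in\C\setminus\{0\},
\]
where $R>0$ does not depend on $n$; see Theorem \ref{thm:main}. The space is defined over the prime field and keeps its distance over every extension. So the bound $n/2$ is replaced by any fraction of $n$ less than $1$, which is best possible, and this is done for all elements of a space of positive rate at once.

A codeword is a sum of a bounded number of building blocks, each evaluated on its own projection of the variables. The projections come from the monotone expanders of Bourgain and Yehudayoff \cite{by}, and on every large subspace one of them is almost surjective. The difficulty is to prevent the corresponding block from being cancelled by the others. For this we use the shifted partial derivatives of Kayal \cite{kayal,gkks}. We design the blocks so that, for each of them, there is a shift at which it outweighs all the others together.

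For the strength, we give codes of positive rate and relative distance $\delta$ for every $d\geq2$ and every $\delta<1/2$, over all finite fields and over $\Q$; see Theorem \ref{thm:strength} and Corollary \ref{cor:strength}. They extend the symmetric Gabidulin codes in a different way than the codes of \cite{bikneri}, and they cover the whole range in which the singular locus bound applies. Over $\Q$, we also obtain slice-rank-metric codes of rate at least
\[
(1-\delta)^d-\delta(1-\delta)\left(\frac{\sin\pi\delta}{\pi}\right)^{d-2},
\]
where $(1-\delta)^d$ is the Singleton-like bound. For $d=3$, the same construction gives strength-metric codes of rate $(1-3\delta/2)^2$ for every $\delta<2/3$; see Corollary \ref{cor:rational}. We do not obtain strength beyond $(n+1)/2$ for $d\geq4$, and we do not give decoding algorithms.

\subsection*{Outline}
Section \ref{sec:ranks} contains the definitions, the Singleton-like bound and the invariant used for our lower bounds. In Section \ref{sec:slice}, we prove the main theorem. Section \ref{sec:strength} treats strength-metric codes, and Section \ref{sec:valued} treats codes over fields with a discrete valuation. These three sections are independent of each other. We end in Section \ref{sec:questions} with some open questions.

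\section{Strength and slice rank of homogeneous polynomials}\label{sec:ranks}

In this section we fix notation and collect some basic facts. Let $\F$ be any field, let $d\geq2$ and write $S_{n,d}(\F)=\F[x_1,\ldots,x_n]_d$ and $[m]=\{1,\ldots,m\}$. For a finite-dimensional vector space $U$, we denote by $\F[U]$ the symmetric algebra of $U^*$. Restrictions $f|_U$ and compositions $f\circ\pi$ with linear maps are always taken as polynomials, not as functions.

\begin{definition}
The \textbf{strength} $\str(f)$ of $f\in S_{n,d}(\F)$ is the least $r$ such that $f=g_1h_1+\ldots+g_rh_r$ for forms $g_i,h_i$ over $\F$ of positive degree. The \textbf{slice rank} $\ssl(f)$ is the least $r$ for which this is possible with all $g_i$ linear.
\end{definition}

We have $\str(f)\leq\ssl(f)\leq n$, and $\str(f)=\ssl(f)$ when $d\leq3$. Moreover, for $r\le n$, we have $\ssl(f)\leq r$ if and only if $f|_U=0$ for some subspace $U\subseteq\F^n$ of dimension $n-r$.

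\begin{definition}
A \textbf{code} is an $\F$-subspace $\C\subseteq S_{n,d}(\F)$. Its \textbf{minimum strength distance} and \textbf{minimum slice-rank distance} are the minima of $\str(f)$ and $\ssl(f)$ over all nonzero $f\in\C$.

An \textbf{explicit family} consists of a code $\C_n\subseteq S_{n,d}(\F)$ for each large $n$, such that a basis of $\C_n$ can be computed deterministically in time polynomial in $n$. Its \textbf{rate} is $\liminf\dim\C_n/\dim S_{n,d}(\F)$. Its \textbf{relative distance} is $\liminf r_n/n$, where $r_n$ is the minimum distance of $\C_n$.
\end{definition}

\begin{remark}\label{rem:primes}
Neither rank changes when $f$ is viewed as a form in more variables, since the new variables can be set to zero in any decomposition. The ratio of consecutive primes tends to $1$. So, to obtain a family with a given rate and relative distance, it suffices to treat prime $n$.
\end{remark}

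\begin{proposition}[Singleton-like bound]\label{prop:singleton}
If $\C\subseteq S_{n,d}(\F)$ has minimum strength or slice-rank distance $r$, then $\dim\C\leq\binom{n-r+d}{d}$. Hence a family of relative distance $\delta$ has rate at most $(1-\delta)^d$.
\end{proposition}
\begin{proof}
Setting $x_1=\ldots=x_{r-1}=0$ is injective on $\C$.
\end{proof}

\subsection{Shifted derivatives}
The following invariant is a normalized case of the shifted partial derivative measure of \cite{kayal}. We write $\partial_v$ for the derivative in the direction $v$.

\begin{definition}
Let $d\geq3$ and $f\in\F[U]_d$. Let $J(f)\subseteq\F[U]$ be the ideal generated by the cubics $\partial_{v_1}\cdots\partial_{v_{d-3}}f$ with $v_1,\ldots,v_{d-3}\in U$. For $\tau\geq3$, we define
\[
\mu_\tau(f):=\frac{\dim J(f)_\tau}{\dim\F[U]_\tau}.
\]
\end{definition}

\begin{lemma}\label{lem:mu}
The following hold.
\begin{enumerate}
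\item We have $\mu_\tau(-f)=\mu_\tau(f)$ and $\mu_\tau(f+g)\leq\mu_\tau(f)+\mu_\tau(g)$.
\item If $\pi$ is a linear map and $J(g)\subseteq(p_1,\ldots,p_N)$, then $J(g\circ\pi)\subseteq(p_1\circ\pi,\ldots,p_N\circ\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from $J(-f)=J(f)$ and $J(f+g)\subseteq J(f)+J(g)$. The second follows from $\partial_v(g\circ\pi)=(\partial_{\pi(v)}g)\circ\pi$.
\end{proof}

\section{Construction of codes with large slice rank}\label{sec:slice}

This section is devoted to the proof of our main result.

\begin{theorem}\label{thm:main}
Let $\F_0$ be a prime field, let $d\geq6$ and let $0<\delta<1$. There are a constant $R>0$ and a deterministic algorithm which, for every large $n$, computes in time polynomial in $n$ forms $f_1,\ldots,f_N\in S_{n,d}(\F_0)$ with $N\geq R\binom{n+d-1}{d}$ such that
\[
\ssl(a_1f_1+\ldots+a_Nf_N)>\delta n
\]
for every field $\F\supseteq\F_0$ and every nonzero $a\in\F^N$, where the slice rank is taken over $\F$.
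\end{theorem}

We fix $\F_0$ and $d\geq6$, and we let $\F$ be an arbitrary extension of $\F_0$. We first construct the projections and the building blocks, then define the code, and finally bound its minimum distance.

\subsection{The projections}

We use the following consequence of the explicit monotone expanders of Bourgain and Yehudayoff \cite{by}. The passage from monotone maps to linear maps is due to Dvir and Shpilka \cite{dvirshpilka}; for the form stated here, see \cite[Section 3]{dvir}.

\begin{theorem}[\cite{by,dvirshpilka,dvir}]\label{thm:by}
For every $\theta>0$ there is an integer $D$ such that, for every large $k$, one can compute in time polynomial in $k$ matrices $A_1,\ldots,A_D\in\{0,1\}^{k\times k}$ with the following property. For every field $\F$ and every subspace $Y\subseteq\F^k$ with $\dim Y\geq\theta k$, we have $\dim(A_1Y+\ldots+A_DY)\geq(1-\theta)k$.
\end{theorem}

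We need a single map with large image, rather than a large sum of images. Families with this property are the lossy rank condensers of Forbes and Guruswami \cite{fg}, who construct them over large fields. The next lemma gives what we need over all fields.

\begin{lemma}\label{lem:projections}
For all $0<\varepsilon,\eta<1$ there are $\kappa>0$ and an integer $M$ with the following property. For large $n$ and every integer $k$ with $\kappa n/2\leq k\leq\kappa n$, one can compute in polynomial time integer matrices $\pi_1,\ldots,\pi_M$ of size $k\times n$ such that every subspace $U\subseteq\F^n$ with $\dim U\geq\varepsilon n$ satisfies $\dim\pi_\alpha(U)\geq(1-\eta)k$ for some $\alpha\in[M]$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:by} with $\theta=\min(\varepsilon/4,\eta/2)$, and put $L=\lceil 2D/\eta\rceil$ and $\kappa=\varepsilon/(2LD)$. Cut the coordinates of $\F^n$ into $m=\lceil n/k\rceil$ segments of length $k$, padding the last one with zeros, and let $p_1,\ldots,p_m\colon\F^n\to\F^k$ be the corresponding projections. Let $\Sigma_l$ be the set of all sums of at most $l$ maps of the form $A_ip_j$. The set $\Sigma_L$ has at most $M:=(D\lceil2/\kappa\rceil+1)^L$ elements. We list them as $\pi_1,\ldots,\pi_M$, with repetitions if necessary.

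Let $\dim U\geq\varepsilon n$. For $0\leq l\leq L$, define
\[
r_l:=\min_{U'}\ \max_{\pi\in\Sigma_{L-l}}\dim\pi(U'),
\]
where $U'$ runs over the subspaces of $U$ of codimension at most $lDk$ in $U$. We must show that $r_0\geq(1-\eta)k$. Since $k\geq r_0\geq\ldots\geq r_L\geq0$, there is an $l<L$ with $r_l-r_{l+1}\leq k/L$. Let $U'$ attain the minimum $r_l$.

We have $\dim U'\geq\varepsilon n-LDk\geq\varepsilon n/2$ and $m\leq 2n/k$. So $\dim p_j(U')\geq\varepsilon k/4$ for some $j$. Hence the maps $\varphi_i=A_ip_j$ satisfy
\[
\dim\big(\varphi_1(U')+\ldots+\varphi_D(U')\big)\geq(1-\eta/2)k.
\]
Let $U''\subseteq U'$ be the common kernel of $\varphi_1,\ldots,\varphi_D$ on $U'$. Its codimension in $U$ is at most $(l+1)Dk$, so there is a $\pi\in\Sigma_{L-l-1}$ with $\dim\pi(U'')\geq r_{l+1}$. Each of the spaces
\[
\pi(U'),\quad(\pi+\varphi_1)(U'),\quad\ldots,\quad(\pi+\varphi_D)(U')
\]
contains $\pi(U'')$ and has dimension at most $r_l$. Their sum contains every $\varphi_i(U')$. Therefore
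\[
(1-\eta/2)k\leq r_l+D(r_l-r_{l+1})\leq r_0+\eta k/2.\qedhere
\]
\end{proof}

\subsection{The building blocks}

Fix a constant $0<\gamma<1$ such that, for every length $\ell$, one can construct in polynomial time a linear code in $\F_0^\ell$ whose dimension and minimum Hamming distance are both at least $\gamma\ell$. Over $\Q$ one can take Reed--Solomon codes, and over a finite field Justesen codes \cite{justesen} padded with zeros. The dimension and the minimum Hamming distance do not change when scalars are extended to $\F$.

Let $k,t,q$ be positive integers such that
\begin{equation}\label{eq:parameters}
t\geq4,\qquad t\mid q,\qquad q\geq t^2,\qquad d^2q\mid k,
\end{equation}
and put $s:=k/(d^2q)$ and $e:=d-3$. Note that $e\geq3$. We call the elements of $[q]$ \textbf{cells}, and we divide them into $t$ \textbf{groups} of $q/t$ cells each. We name the $k$ coordinates of $\F^k$ as
\[
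y^{(1)}_{a,p},\ y^{(2)}_{a,p},\ y^{(3)}_{a,p},\ z^{(1)}_{a,p},\ \ldots,\ z^{(e)}_{a,p},\qquad a\in[q],\ p\in[ds],
\]
and say that a variable with first index $a$ lies in the cell $a$. Each cell contains $k/q$ variables and each group contains $k/t$ variables. For cells $a,b$ and for $w\in[s]^3$ and $i\in[s]^e$, consider the squarefree monomial of degree $d$
\[
m(a,b,w,i):=y^{(1)}_{a,w_1+i_1}\,y^{(2)}_{a,w_2+i_2}\,y^{(3)}_{b,w_3+i_3+\ldots+i_e}\cdot z^{(1)}_{a,i_1}\,z^{(2)}_{b,i_2}\cdots z^{(e)}_{b,i_e}.
\]

\begin{definition}
Let $\mathcal H\subseteq\F^{[s]^e}$ be the Hamming-metric code of length $s^e$ fixed above. The \textbf{building block} $\B(k,t,q)\subseteq S_{k,d}(\F)$ is the space of all forms
\begin{equation}\label{eq:block}
g=\sum_{(a,b)}\ \sum_{w\in[s]^3}\ \sum_{i\in[s]^e}c_w(i)\,m(a,b,w,i),\qquad c_w\in\mathcal H\mbox{ for all }w,
\end{equation}
where $(a,b)$ runs over the ordered pairs of cells that lie in the same group, including $a=b$.
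\end{definition}

The idea of placing a Hamming-metric codeword on each diagonal $w$ is taken from Roth's array codes \cite{roth}. The monomials $m(a,b,w,i)$ are distinct, so
\begin{equation}\label{eq:blockdim}
\dim\B(k,t,q)=s^3\dim\mathcal H\geq\gamma s^d.
\end{equation}

\subsection{The code and its dimension}\label{sub:code}

We choose the constants in the order
\[
\varepsilon:=1-\delta,\qquad\eta:=\frac{\gamma}{4d^4},\qquad\lambda:=\frac{\gamma}{1400\,d^6},\qquad B:=\left\lceil\frac{12}{\lambda}\right\rceil+2,
\]
and then take $\kappa$ and $M$ from Lemma \ref{lem:projections}. For $\alpha\in[M]$, put
\[
t_\alpha:=B^{2\alpha},\qquad q_\alpha:=B^{5M-\alpha}.
\]
The point of this choice is that $q_\alpha$ decreases geometrically while $q_\alpha t_\alpha$ increases geometrically. For large $n$, choose a multiple $k$ of $d^2B^{5M}$ between $\kappa n/2$ and $\kappa n$, and let $\pi_1,\ldots,\pi_M$ be as in Lemma \ref{lem:projections}. Every triple $(k,t_\alpha,q_\alpha)$ satisfies \eqref{eq:parameters}.

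Let $N$ be the smallest of the dimensions of the spaces $\B(k,t_\alpha,q_\alpha)$. For each $\alpha$, choose linearly independent forms $g_{\alpha,1},\ldots,g_{\alpha,N}\in\B(k,t_\alpha,q_\alpha)$ with coefficients in $\F_0$. We define
\begin{equation}\label{eq:code}
f_j:=\sum_{\alpha=1}^M g_{\alpha,j}\circ\pi_\alpha\in S_{n,d}(\F_0),\qquad j\in[N].
\end{equation}
Since $d$ and $M$ are constants, these forms can be computed in time polynomial in $n$. By \eqref{eq:blockdim},
\begin{equation}\label{eq:dimension}
N\geq\gamma\left(\frac{\kappa}{2d^2B^{5M}}\right)^{d}n^d.
\end{equation}

\subsection{Minimum distance}

We need an upper and a lower bound for $\mu_\tau$ on a building block. The upper bound holds after an arbitrary linear substitution.

\begin{lemma}\label{lem:upper}
Let $g\in\B(k,t,q)$ and let $\pi\colon U\to\F^k$ be a linear map, where $\dim U\geq k/2$. Then, for every $\tau\geq3$, we have
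\[
\mu_\tau(g\circ\pi)\leq\min\left(\frac{4\tau^2}{q},\frac{8\tau^3}{qt}\right).
\]
\end{lemma}
\begin{proof}
The variables of a monomial of $g$ lie in at most two cells, which belong to the same group. So every cubic monomial dividing it has two variables in one cell and the third in the same group. There are at most $k^2/q$ quadratic monomials with both variables in one cell, and at most $k^3/(qt)$ cubic monomials of the kind just described. By Lemma \ref{lem:mu}(2), the ideal $J(g\circ\pi)$ is contained in an ideal generated by at most $k^2/q$ quadrics, and also in one generated by at most $k^3/(qt)$ cubics. Hence
\[
\dim J(g\circ\pi)_\tau\leq\min\left(\frac{k^2}{q}\dim\F[U]_{\tau-2},\ \frac{k^3}{qt}\dim\F[U]_{\tau-3}\right).
\]
The lemma follows because $\dim\F[U]_{j-1}/\dim\F[U]_j=j/(\dim U+j-1)\leq2\tau/k$ for $1\leq j\leq\tau$.
\end{proof}

The two bounds have the same order when $\tau=t$. The next lemma shows that this order is attained by every nonzero element of the block, on every subspace of small codimension. It is essential that $\eta$ and $\lambda$ do not depend on $t$ and $q$.

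\begin{lemma}\label{lem:lower}
Suppose that $k$ is sufficiently large in terms of $t$. Let $g\in\B(k,t,q)$ be nonzero and let $H\subseteq\F^k$ be a subspace of dimension $h\geq(1-\eta)k$. Then
\[
\mu_t(g|_H)\geq\lambda\,\frac{t^2}{q}.
\]
\end{lemma}
\begin{proof}
As in \cite{gkks}, we count initial monomials. Assign to the variables the weights
\[
\omega(y^{(1)}_{a,p})=(a,0,p,0,0),\quad\omega(y^{(2)}_{a,p})=(0,0,0,p,0),\quad\omega(y^{(3)}_{a,p})=(0,a,0,0,p),\quad\omega(z^{(j)}_{a,p})=0,
\]
and extend $\omega$ additively to monomials. Order the monomials by comparing their weights lexicographically, and break ties with any fixed monomial order. The \emph{initial monomial} of a nonzero polynomial is its smallest monomial. It is multiplicative, and the dimension of a space of polynomials equals the number of initial monomials of its nonzero elements.

Let $W$ be the space of linear forms that vanish on $H$. Let $J'$ be the ideal generated by the cubics $\partial_{v_1}\cdots\partial_{v_e}g$ with $v_1,\ldots,v_e\in H$. Then $J(g|_H)=(J'+(W))/(W)$.
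\medskip

\noindent\emph{Step 1: lost variables.}
For $j\in[e]$, let $H_j$ be the space of vectors in $H$ that are supported on the coordinates $z^{(j)}_{a,p}$. It has codimension at most $\eta k$ in the space of all vectors with that support. Order the pairs $(a,p)$ lexicographically, and call the first nonzero position of a vector in $H_j$ its \emph{pivot}. We call a variable \emph{lost} if it is the initial monomial of an element of $W$, or if it is a variable $z^{(j)}_{a,p}$ such that no vector of $H_j$ has pivot $(a,p)$. The number of lost variables is at most
\[
(e+1)\eta k\leq d\eta\cdot d^2qs=\frac{\gamma qs}{4d}.
\]
Call a cell \emph{good} if it contains at most $\gamma s/(2d)$ lost variables. At least $q/2$ cells are good. By the Cauchy--Schwarz inequality, there are at least $q^2/(4t)$ ordered pairs of good cells that lie in a common group.
\medskip

\noindent\emph{Step 2: initial monomials of degree $3$.}
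Write $g$ as in \eqref{eq:block} and let $w$ be lexicographically minimal with $c_w\neq0$. Fix good cells $a,b$ in a common group. Call $i\in[s]^e$ \emph{usable} if $c_w(i)\neq0$ and no variable of $m(a,b,w,i)$ is lost. For each of the $d$ factors of this monomial, a given variable occurs as that factor for at most $s^{e-1}$ values of $i$. As $c_w$ has at least $\gamma s^e$ nonzero entries, the number of usable $i$ is at least
\[
\gamma s^e-d\cdot\frac{\gamma s}{2d}\cdot s^{e-1}=\frac{\gamma}{2}s^e.
\]
Let $i$ be usable. Choose $v_1\in H_1$ with pivot $(a,i_1)$, and for $j\geq2$ choose $v_j\in H_j$ with pivot $(b,i_j)$. The cubic $\partial_{v_1}\cdots\partial_{v_e}g$ is obtained from $g$ by substituting $v_j$ for $z^{(j)}$. Suppose that the term with indices $(a',b',w',i')$ survives this substitution. It then gives a monomial of weight
\[
(a',\ b',\ w'_1+i'_1,\ w'_2+i'_2,\ w'_3+i'_3+\ldots+i'_e).
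\]
By the choice of the pivots, we have $a'\geq a$ and $b'\geq b$. If both are equalities, then $i'_j\geq i_j$ for all $j$. Moreover, $w'\geq w$ lexicographically. So the term $(a,b,w,i)$, which does survive, has strictly smaller weight than every other surviving term. It follows that
\[
y^{(1)}_{a,w_1+i_1}\,y^{(2)}_{a,w_2+i_2}\,y^{(3)}_{b,w_3+i_3+\ldots+i_e}
\]
is the initial monomial of an element of $J'$.

Let $\M$ be the set of all monomials obtained in this way. Each of them determines $a$, $b$, $i_1$, $i_2$ and $i_3+\ldots+i_e$, and so it arises from at most $s^{e-3}$ tuples $i$. Together with the count in the proof of Lemma \ref{lem:upper}, this gives
\begin{equation}\label{eq:M}
\frac{\gamma}{8d^6}\cdot\frac{k^3}{qt}=\frac{q^2}{4t}\cdot\frac{\gamma s^3}{2}\leq|\M|\leq\frac{k^3}{qt}.
\end{equation}

\noindent\emph{Step 3: initial monomials of degree $t$.}
Let $S$ be the set of the $h$ variables that are not initial monomials of elements of $W$. The monomials in $\M$ only involve variables from $S$. Let $Q$ be the number of monomials of degree $t$ in the variables $S$ that are divisible by an element of $\M$. These are initial monomials of elements of $J'_t$. The monomials of degree $t$ that involve a variable outside $S$ are initial monomials of elements of $(W)_t$, and there are exactly $\dim(W)_t$ of them. Hence $\dim J(g|_H)_t\geq Q$.

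To estimate $Q$, choose $\xi_1,\ldots,\xi_t\in S$ independently and uniformly at random. For a $3$-element set $A\subseteq[t]$, let $Z_A$ be the indicator of the event $\prod_{j\in A}\xi_j\in\M$, and let $Z=\sum_AZ_A$. Then $\E Z=t(t-1)(t-2)|\M|/h^3$. Using \eqref{eq:parameters}, \eqref{eq:M} and $k/2\leq h\leq k$, we get
\[
\frac{\gamma}{32d^6}\cdot\frac{t^2}{q}\leq\E Z\leq\frac{8t^2}{q}\leq8.
\]
The three variables of a monomial in $\M$ lie in one group, and $\xi_j$ lies in a given group with probability at most $2/t$. Sorting the sets $A'$ by the size of $A\cap A'$, we find
\[
\E[Z\mid Z_A=1]\leq1+3t\cdot\frac2t+\frac{3t^2}{2}\cdot\frac4{t^2}+\E Z\leq21.
\]
So $\E Z^2\leq21\,\E Z$, and $Z>0$ with probability at least $(\E Z)^2/\E Z^2\geq\E Z/21$. A monomial arises from at most $t!$ sequences $(\xi_1,\ldots,\xi_t)$. Thus $Q\geq(\E Z/21)\,h^t/t!$. Finally, for large $k$ we have $\dim\F[H]_t\leq2h^t/t!$, and so
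\[
\mu_t(g|_H)\geq\frac{\E Z}{42}\geq\frac{\gamma}{1344\,d^6}\cdot\frac{t^2}{q}.\qedhere
\]
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_1,\ldots,f_N$ be as in \eqref{eq:code}. The claims about $N$ and the running time were shown in Subsection \ref{sub:code}. Let $a\in\F^N$ be nonzero and put $f=\sum_ja_jf_j$. Then
\[
f=\sum_{\alpha=1}^Mg_\alpha\circ\pi_\alpha,\qquad\mbox{where}\quad g_\alpha:=\sum_{j=1}^Na_jg_{\alpha,j}\in\B(k,t_\alpha,q_\alpha)\setminus\{0\}.
\]
Suppose that $\ssl(f)\leq\delta n$. Then $f$ vanishes on a subspace of dimension at least $\varepsilon n$. By Lemma~\ref{lem:projections}, some $\pi_\alpha$ maps this subspace onto a space $H$ with $\dim H\geq(1-\eta)k$. Passing to a complement of the kernel, we get a subspace $U$ with $f|_U=0$ that $\pi_\alpha$ maps isomorphically onto $H$.

On $U$ we have $g_\alpha\circ\pi_\alpha=-\sum_{\beta\neq\alpha}g_\beta\circ\pi_\beta$. We apply $\mu_{t_\alpha}$ to both sides. On the left we use Lemma \ref{lem:lower}. On the right we use Lemma \ref{lem:mu}(1), followed by the first bound of Lemma \ref{lem:upper} for $\beta<\alpha$ and the second bound for $\beta>\alpha$. This gives
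\[
\lambda\,\frac{t_\alpha^2}{q_\alpha}\leq\sum_{\beta<\alpha}\frac{4t_\alpha^2}{q_\beta}+\sum_{\beta>\alpha}\frac{8t_\alpha^3}{q_\beta t_\beta}
=\frac{t_\alpha^2}{q_\alpha}\left(\sum_{\beta<\alpha}\frac{4}{B^{\alpha-\beta}}+\sum_{\beta>\alpha}\frac{8}{B^{\beta-\alpha}}\right)\leq\frac{12}{B-1}\cdot\frac{t_\alpha^2}{q_\alpha}.
\]
This contradicts the choice of $B$. Hence $\ssl(f)>\delta n$.
\end{proof}

\begin{remark}
If one allows the degree to depend on $\delta$ and only asks for a single form, then Lemma \ref{lem:projections} suffices. Indeed, one can take the product of the forms $g\circ\pi_\alpha$ for a nondegenerate quadric $g$, because a product leaves no room for cancellation. Lemmas \ref{lem:upper} and \ref{lem:lower} let us replace this product by a sum. This is what keeps the degree fixed and makes the construction linear.
\end{remark}

\section{Construction of codes with large strength}\label{sec:strength}

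In this section we construct strength-metric codes from a cyclic extension, in the spirit of Gabidulin codes. Let $d\geq2$, let $n>d$ be a prime and let $\LL/\F$ be a cyclic Galois extension of degree $n$. Let $\sigma$ generate $\Gal(\LL/\F)$ and let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be an $\F$-basis of $\LL$. By the independence of characters, the linear forms
\[
y_i:=\sigma^i(\alpha_1)x_1+\ldots+\sigma^i(\alpha_n)x_n,\qquad i\in\Z/n\Z,
\]
are a basis of $S_{n,1}(\LL)$. We let $\sigma$ act on $\LL[x]=\LL[x_1,\ldots,x_n]$ through the coefficients, so that $\sigma(y_i)=y_{i+1}$.

\begin{definition}
Let $1\leq r\leq(n+1)/2$ and put $m:=(n+1)/2-r$. A monomial $y_{i_1}\cdots y_{i_d}$ is \textbf{admissible} if every difference $i_a-i_b$ is congruent modulo $n$ to an element of $\{-m,\ldots,m\}$. In characteristic $p>0$, we also require that it is not a $p$th power. We define $\G_r^{n,d}(\alpha)$ to be the intersection of $S_{n,d}(\F)$ with the $\LL$-span of the admissible monomials.
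\end{definition}

\subsection{Minimum distance}

\begin{theorem}\label{thm:strength}
Every nonzero $f\in\G_r^{n,d}(\alpha)$ has strength at least $r$ over $\F$.
\end{theorem}

The proof finds a Galois-stable irreducible variety inside the singular locus of a form of small strength. We need two lemmas. The first is the classical argument that forms of degree prime to $n$ have common zeros of degree prime to $n$; compare \cite[Chapter 4]{pfister}.

\begin{lemma}\label{lem:prime}
Let $g_1,\ldots,g_s\in\F[x]$ be forms of positive degrees less than $n$, where $s<n$. Then they lie in a prime ideal $\mathfrak P\subseteq\LL[x]$ of height at most $s$ with $\sigma(\mathfrak P)=\mathfrak P$.
\end{lemma}
\begin{proof}
We first construct homogeneous primes $\mathfrak p_j\subseteq\F[x]$ containing $g_1,\ldots,g_j$, of height at most $j$ and of degree not divisible by $n$. Take $\mathfrak p_0=0$. If $g_j\in\mathfrak p_{j-1}$, take $\mathfrak p_j=\mathfrak p_{j-1}$. Otherwise, the minimal primes of $\mathfrak p_{j-1}+(g_j)$ have height one more than $\mathfrak p_{j-1}$. By B\'ezout's theorem, their degrees, counted with multiplicities, add up to $\deg g_j\cdot\deg\mathfrak p_{j-1}$. This number is not divisible by the prime $n$, so one of them can serve as $\mathfrak p_j$.

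The ideal $\mathfrak p_s\LL[x]$ has the same Hilbert function as $\mathfrak p_s$. Its minimal primes have the same height as $\mathfrak p_s$ and are permuted transitively by $\Gal(\LL/\F)$. So their number is $1$ or $n$, and they all contribute equally to the degree. As $n$ does not divide $\deg\mathfrak p_s$, there is only one minimal prime $\mathfrak P$, and it is stable under $\sigma$.
\end{proof}

The second lemma is a nonlinear version of the invertibility of Moore matrices.

\begin{lemma}\label{lem:window}
Let $\mathfrak P\subseteq\LL[x]$ be a prime of height $n-u$ with $\sigma(\mathfrak P)=\mathfrak P$. Then, for every $i$, the images of $y_i,\ldots,y_{i+u-1}$ in $\LL[x]/\mathfrak P$ are algebraically independent over $\LL$.
\end{lemma}
\begin{proof}
The map $\sigma$ induces an automorphism of the fraction field $K$ of $\LL[x]/\mathfrak P$ that preserves $\LL$ and sends $y_i$ to $y_{i+1}$. So we may assume that $i=0$. Suppose that $y_j$ is algebraic over $\LL(y_0,\ldots,y_{j-1})$ for some $j<u$. Applying $\sigma^l$, we see that $y_{j+l}$ is algebraic over $\LL(y_l,\ldots,y_{j+l-1})$ for every $l\geq0$. By induction, $K$ is algebraic over $\LL(y_0,\ldots,y_{j-1})$. This is impossible, since $K$ has transcendence degree $u$ over $\LL$.
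\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strength}]
Suppose that $f=g_1h_1+\ldots+g_sh_s$ over $\F$ with $s\leq r-1$. By Lemma \ref{lem:prime}, all $g_j$ and $h_j$ lie in a $\sigma$-stable prime $\mathfrak P$ of height at most $2(r-1)=n-(2m+1)$. By the product rule, $\partial f/\partial y_i\in\mathfrak P$ for every $i$. Since the monomials of $f$ are admissible, we also have
\[
\frac{\partial f}{\partial y_i}\in\LL[y_{i-m},\ldots,y_{i+m}].
\]
Lemma \ref{lem:window} now gives $\partial f/\partial y_i=0$ for every $i$. In characteristic $0$, this means that $f=0$. In characteristic $p$, it means that every monomial of $f$ is a $p$th power, and again $f=0$.
\end{proof}

\subsection{Dimension}

\begin{proposition}\label{prop:dim}
We have
\[
\dim\G_r^{n,d}(\alpha)\geq\max\left(n\binom{m}{d-1},\ \binom nd-n(r-1)\binom{n-2}{d-2}\right).
\]
\end{proposition}
\begin{proof}
The $\LL$-span of the admissible monomials is stable under $\sigma$. By Galois descent, the dimension of the code equals the number of admissible monomials. The monomials $y_iy_{i+a_1}\cdots y_{i+a_{d-1}}$ with $1\leq a_1<\ldots<a_{d-1}\leq m$ are admissible, and they are distinct because $2m<n$. This gives the first bound. For the second, note that exactly $n(r-1)$ unordered pairs of indices have a forbidden difference, and that each pair occurs in $\binom{n-2}{d-2}$ squarefree monomials.
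\end{proof}

\begin{corollary}\label{cor:strength}
Let $\F$ be a finite field or $\Q$, let $d\geq2$ and let $0<\delta<1/2$. There is an explicit family of codes in $S_{n,d}(\F)$ with relative strength distance at least $\delta$ and rate at least
\[
\max\big(d(1/2-\delta)^{d-1},\ 1-d(d-1)\delta\big).
\]
\end{corollary}
\begin{proof}
By Remark \ref{rem:primes}, we may assume that $n$ is prime. Over a fixed finite field, the extension $\LL$ can be constructed in polynomial time \cite{shoup}. Over $\Q$, take the subfield of degree $n$ of the cyclotomic field of $n^2$th roots of unity. A basis of the code is then found by linear algebra. Now apply Theorem \ref{thm:strength} and Proposition \ref{prop:dim} with $r=\lceil\delta n\rceil$.
\end{proof}

\begin{example}
Let $d=2$ and $\mathrm{char}(\F)\neq2$, and identify $\F^n$ with $\LL$ via $\alpha$. Then $\G_r^{n,2}(\alpha)$ consists of the quadratic forms
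\[
\xi\mapsto\Tr\big(c_0\xi^2+c_1\xi\sigma(\xi)+\ldots+c_m\xi\sigma^m(\xi)\big),\qquad c_0,\ldots,c_m\in\LL.
\]
This is the symmetric Gabidulin code of minimum rank $2r-1$ from \cite{kuschmidt}. For $m=0$ and any $d$ not divisible by the characteristic, we get the $n$-dimensional space of forms $\Tr(c\,\xi^d)$. Such twisted Fermat forms were used by Asgarli, Ghioca and Yip \cite{agy} to construct linear systems of smooth hypersurfaces.
\end{example}

\section{Codes close to the Singleton-like bound}\label{sec:valued}

The rate in Theorem \ref{thm:main} is positive but very small. In this section we show that almost optimal rates are possible when $\F$ has a discrete valuation and the slice rank is taken over $\F$ itself.

Let $\nu\colon\F^*\to\Z$ be a discrete valuation with uniformizer $\varpi$, and assume that its residue field has at least $\binom{n+d-1}{d}$ elements. For $1\leq u\leq n$, let $T(n,d,u)$ be the minimum of
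\[
\#\{(i_1,\ldots,i_d)\in S^d\mid i_1+\ldots+i_d=w\}
\]
over all $u$-element sets $S\subseteq\Z/n\Z$ and all $w\in\Z/n\Z$. Put $K:=\lceil T(n,d,u)/d!\rceil$.

For a monomial $\mathbf m=x_{i_1}\cdots x_{i_j}$, write $|\mathbf m|=i_1+\ldots+i_j$. For $0\leq w<n$, let $\M_w$ be the set of monomials of degree $d$ with $|\mathbf m|\equiv w\pmod n$. Choose elements $a_{\mathbf m}$ of the valuation ring with distinct residues, one for each monomial of degree $d$. We define $\mathcal V_u^{n,d}$ to be the space of all forms
\begin{equation}\label{eq:valued}
f=\sum_{w=0}^{n-1}\sum_{\mathbf m\in\M_w}P_w(a_{\mathbf m})\,\varpi^{(w-|\mathbf m|)/n}\,\mathbf m,
\end{equation}
where $P_0,\ldots,P_{n-1}$ are univariate polynomials over $\F$ of degree less than $K$. This is again a diagonal construction as in \cite{roth}, but the valuation allows the diagonals to wrap around modulo $n$.

\begin{theorem}\label{thm:valued}
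The code $\mathcal V_u^{n,d}$ has dimension $nK$, and each of its nonzero elements has slice rank greater than $n-u$ over $\F$.
\end{theorem}
\begin{proof}
Define the weight of a nonzero term as $\wt(c\,\mathbf m)=n\nu(c)+|\mathbf m|$, and the weight of a polynomial as the least weight of its terms, with $\wt(0)=\infty$. Then $\wt(gh)\geq\wt(g)+\wt(h)$ and $\wt(g+h)\geq\min(\wt(g),\wt(h))$.

Let $f$ be as in \eqref{eq:valued}, with the $P_w$ not all zero. Suppose that $f$ lies in the ideal generated by an $(n-u)$-dimensional space of linear forms. Both claims follow once we derive a contradiction. Let $\Delta_I$ be the maximal minors of a basis of this space, and choose $I\subseteq[n]$ such that $n\nu(\Delta_I)+\sum_{i\in I}i$ is minimal. Put $S=[n]\setminus I$. The space has a basis
\[
\ell_i=x_i-\sum_{j\in S}c_{ij}x_j,\qquad i\in I,
\]
where $c_{ij}=\pm\Delta_{I\cup\{j\}\setminus\{i\}}/\Delta_I$. By the choice of $I$, we have $\wt(c_{ij}x_j)\geq i$. This inequality is strict, because $i\not\equiv j\pmod n$. So the substitution $x_i\mapsto\sum_{j\in S}c_{ij}x_j$ for $i\in I$ sends $f$ to $0$, fixes every term in the variables $x_j$ with $j\in S$, and strictly increases the weight of every other term.

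Let $\nu(P_w)$ be the least valuation of a coefficient of $P_w$, and choose $w$ such that $\rho:=n\nu(P_w)+w$ is minimal. Every term of $f$ has weight at least $\rho$. The reduction of $\varpi^{-\nu(P_w)}P_w$ is a nonzero polynomial with fewer than $K$ roots, while $\M_w$ contains at least $K$ monomials in the variables $x_j$ with $j\in S$. So one of these monomials occurs in $f$ in a term of weight exactly $\rho$. This term cannot cancel after the substitution, which is a contradiction.
\end{proof}

It remains to estimate $T(n,d,u)$.

\begin{lemma}\label{lem:T}
Let $n$ be prime and $d\geq3$. Then
\[
T(n,d,u)\geq\frac{u^d}{n}-\frac{u(n-u)}{n}\left(\frac{\sin(\pi u/n)}{\sin(\pi/n)}\right)^{d-2}.
\]
Moreover, if $3u>n$, then $T(n,3,u)\geq\lfloor(3u-n)^2/4\rfloor$.
\end{lemma}
\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/n}$ and $\widehat S(j)=\sum_{i\in S}\zeta^{ij}$. The number of tuples with sum $w$ equals $\frac1n\sum_j\widehat S(j)^d\zeta^{-jw}$. For $j\neq0$, the number $\widehat S(j)$ is a sum of $u$ distinct $n$th roots of unity. Its absolute value is largest when these are consecutive, so $|\widehat S(j)|\leq\sin(\pi u/n)/\sin(\pi/n)$. By Parseval's identity, $\sum_{j\neq0}|\widehat S(j)|^2=u(n-u)$. This proves the first bound.

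For the second, let $r(x)$ be the number of pairs in $S^2$ with sum $x$. Pollard's theorem \cite{pollard} states that $\sum_x\min(t,r(x))\geq t\min(n,2u-t)$ for $1\leq t\leq u$. Take $t=\lceil(3u-n)/2\rceil$, so that $1\leq t\leq u$ and $2u-t\leq n$. The number of triples with sum $w$ is then
\[
\sum_{x\in w-S}r(x)\geq t(2u-t)-t(n-u)=\left\lfloor\frac{(3u-n)^2}{4}\right\rfloor.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rational}
Let $d\geq3$ and $0<\delta<1$.
\begin{enumerate}
\item There is an explicit family of codes in $S_{n,d}(\Q)$ with relative slice-rank distance at least $\delta$ and rate at least $(1-\delta)^d-\delta(1-\delta)(\sin(\pi\delta)/\pi)^{d-2}$, whenever this number is positive.
\item If $\delta<2/3$, then there is an explicit family of codes in $S_{n,3}(\Q)$ with relative strength distance at least $\delta$ and rate at least $(1-3\delta/2)^2$.
\end{enumerate}
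\end{corollary}
\begin{proof}
By Remark \ref{rem:primes}, we may assume that $n$ is prime. Use the $p$-adic valuation for the least prime $p\geq\binom{n+d-1}{d}$ and take the $a_{\mathbf m}$ in $\{0,\ldots,p-1\}$. Now apply Theorem \ref{thm:valued} and Lemma \ref{lem:T} with $u=\lceil(1-\delta)n\rceil$. For (2), recall that strength and slice rank agree for cubics.
\end{proof}

\begin{remark}
The quotient of the rate in (1) by the bound of Proposition \ref{prop:singleton} is
\[
1-\frac{\delta}{1-\delta}\left(\frac{\sin\pi(1-\delta)}{\pi(1-\delta)}\right)^{d-2}.
\]
For every fixed $\delta$, this tends to $1$ exponentially fast as $d$ grows.
\end{remark}

\section{Open questions}\label{sec:questions}

We close with the problems that our constructions leave open. The invariant $\mu_\tau$ can be large on a single product of forms, so the proof of Theorem \ref{thm:main} gives no information about the strength. The bounds in Sections \ref{sec:strength} and \ref{sec:valued} use that the decomposition is defined over $\F$.

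\begin{question}
For fixed $d\geq4$ and some $\delta>1/2$, is there an explicit sequence of complex forms of strength at least $\delta n$?
\end{question}

The assumption $d\geq6$ in Theorem \ref{thm:main} ensures that a form can have on the order of $n^3$ independent cubic derivatives. The rate is small because the $M$ building blocks live on $M$ different scales.

\begin{question}
Does Theorem \ref{thm:main} hold for $d\in\{3,4,5\}$? Can its rate be raised to $(1-\delta)^d$?
\end{question}

Finally, the essential-rank-metric codes of \cite{bikneri} come with an efficient decoder, and it would be desirable to have one here as well.

\begin{question}
For $d\geq3$, can the codes $\G_r^{n,d}(\alpha)$ be decoded in polynomial time from errors of strength proportional to $r$?
\end{question}

\end{document}
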